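\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\EFone}{\mathrm{EF1}}
\newcommand{\EFX}{\mathrm{EFX}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\GMMS}{\mathrm{GMMS}}
\newcommand{\PMMS}{\mathrm{PMMS}}

\begin{document}
\title{\bfseries Two-Thirds Groupwise Maximin Fair Allocation\\ of Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fair division of indivisible goods among $n$ agents with additive valuations. An allocation satisfies the \emph{groupwise maximin share guarantee} ($\GMMS$) if every agent obtains her maximin share within every group that contains her, where the share is computed from the goods held by that group. Barman, Biswas, Krishnamurthy, and Narahari introduced this notion and showed that it can always be met up to a factor of $1/2$. The factor was later raised to $4/7$ and, recently, to $(\sqrt5-1)/2\approx 0.618$.

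We prove that a $2/3$-$\GMMS$ allocation always exists and can be found in strongly polynomial time. The allocation can also be required to be envy-free up to one good. Without this additional requirement, our algorithm achieves the factor
\[
\frac{2n}{2n-1+\sqrt{n^2+n-1}}\;>\;\frac23
\]
for $n\ge3$ agents, which improves the best known guarantee for every such $n$.
\end{abstract}

\section{Introduction}
When goods cannot be split, the classical requirements of envy freeness and proportionality may be impossible to meet. Much of the work on indivisible goods therefore asks which weaker requirements can be guaranteed in every instance, and whether allocations that meet them can be computed efficiently. A standard benchmark is the \emph{maximin share} ($\MMS$) of Budish~\cite{Budish}. This is the largest value that an agent can secure by cutting the goods into $n$ bundles and keeping the worst one.

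The maximin share does not depend on how the other agents' goods are distributed, so an agent may receive it and still be treated poorly in comparison with a few of her peers. To address this, Barman, Biswas, Krishnamurthy, and Narahari~\cite{BBKN} proposed the \emph{groupwise maximin share guarantee} ($\GMMS$). It asks that the allocation remain maximin fair when restricted to any group of agents and their goods. Taking all the agents gives $\MMS$, and taking groups of two gives the \emph{pairwise maximin share guarantee} ($\PMMS$) of~\cite{CKMPSW}.

Exact $\MMS$ allocations need not exist~\cite{KPW}, and hence neither do exact $\GMMS$ allocations. The main theorem of~\cite{BBKN} states that, under additive valuations, a $1/2$-approximate $\GMMS$ allocation exists and can be computed in polynomial time. The factor was improved to $4/7$ in~\cite{AMN,CKMS}. The best guarantee known to us is $\phi-1\approx0.618$, where $\phi$ is the golden ratio, and is due to Amanatidis, Korfiati, Markakis, and Santorinaios~\cite{AKMS}. They reach $2/3$ when there are at most four agents, or when the agents agree on which $n$ goods are the most valuable. We show that $2/3$ can be reached in every additive instance.

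\subsection{Our Contributions}
We establish the following results for additive valuations.
\begin{enumerate}
\item For every $n\geq3$, an $\alpha_n$-$\GMMS$ allocation exists and can be found in strongly polynomial time (Theorem~\ref{thm:main}), where
\begin{equation}\label{eq:alpha}
\alpha_n:=\frac{2n}{2n-1+\sqrt{n^2+n-1}}\;>\;\frac{4n}{6n-1}\;>\;\frac23 .
\end{equation}
The factors in~\cite{AKMS} are $(\sqrt{10}-1)/3$ for $n=3$ and $\min\big\{\frac23,\frac{\sqrt{5n^2-4n}-n}{2n-2}\big\}$ for larger $n$. Hence, we obtain an improvement for every $n\ge3$; see Table~\ref{tab:compare}.
\item For every $n$, an allocation that is both $2/3$-$\GMMS$ and envy-free up to one good ($\EFone$) can be found in strongly polynomial time (Theorem~\ref{thm:ef1}).
\item Our analysis of the algorithm behind Theorem~\ref{thm:main} is tight for every odd $n\ge3$ (Appendix~\ref{sec:tight}).
\end{enumerate}

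\begin{table}[ht]
\centering
\begin{tabular}{l|ccccc}
Number of agents & $3$ & $4$ & $5$ & $10$ & $n\to\infty$\\ \hline
Previous guarantee~\cite{AKMS} & $0.7208$ & $0.6667$ & $0.6559$ & $0.6360$ & $0.6180$\\
Theorem~\ref{thm:main} & $0.7214$ & $0.7043$ & $0.6952$ & $0.6793$ & $0.6667$
\end{tabular}
\caption{Approximation factors for $\GMMS$, rounded to four places.}\label{tab:compare}
\end{table}

\subsection{Related Work}
Kurokawa, Procaccia, and Wang~\cite{KPW} proved that $2/3$-$\MMS$ allocations exist, and a sequence of improvements has led to the factor $7/9$~\cite{HZ}. Akrami and Rathi~\cite{AR} showed that $2/3$-$\MMS$ is compatible with $\EFone$. Theorem~\ref{thm:ef1} extends this conclusion to all groups at once, with a polynomial-time algorithm. On the negative side, Ezra and Garbuz~\cite{EG} gave a four-agent instance in which no allocation is better than $20/21$-$\MMS$, and this bound carries over to $\GMMS$. Exact $\PMMS$ allocations can also fail to exist~\cite{Aziz,BLLLT,Golz}.

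Progress on $\GMMS$ has accompanied progress on envy freeness up to any good ($\EFX$). For approximate $\EFX$, the factor $\phi-1$ of~\cite{AMN,FHLSY} was recently surpassed by Prakash HV~\cite{HV}. Such guarantees do not imply ours: even exact $\EFX$ or exact $\PMMS$ ensures no more than $10/17$ of the maximin share in the worst case~\cite{Qin}.

The work closest to ours is~\cite{AKMS}. Following~\cite{AMN,FHLSY}, its algorithm matches each agent to one good, lets some agents pick a second good in a topological order of the envy graph, and finishes with the envy-cycle elimination of Lipton et al.~\cite{LMMS}. We keep the last two steps. Our analysis of the agents who pick a second good (Lemma~\ref{lem:open}) refines the corresponding argument of~\cite{AKMS}. In particular, we take from there the division of bundles into three types and the deletion of pairs of goods, which goes back to~\cite{ABM}. The idea of ignoring slight envy during cycle elimination, which we need only to pass from $2/3$ to $\alpha_n$, appears in~\cite{AMN} for $\PMMS$. A modified envy graph is also used in~\cite{AKMS} for three agents.

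Our main new ingredient is the procedure that replaces the initial matching (Algorithm~\ref{alg:levels}). In it, agents exchange their bundles for unallocated goods, as they do in~\cite{CKMS}. It is closest in spirit to the algorithm of Amanatidis, Filos-Ratsikas, and Sgouritsa~\cite{AFS}, which trades single goods against pairs at a rate of $3/2$ and leaves each agent at most one overly valuable unallocated good. A property of the latter kind is also used in~\cite{HV}. Those procedures control the value of a bundle after one good is removed. Ours maintains different invariants, which are chosen to control maximin shares.

\section{Preliminaries and Notation}
There are $n$ agents, $[n]$, and $m$ goods, $[m]$. Each agent $i$ has a nonnegative additive valuation $v_i$, and we abbreviate $v_i(\{g\})$ to $v_i(g)$. A \emph{partial allocation} is a tuple $(A_1,\ldots,A_n)$ of disjoint, possibly empty, sets of goods. Its \emph{pool} is the set of goods that lie in no bundle. An \emph{allocation} is a partial allocation with an empty pool.

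Write $\Pi_k(S)$ for the set of partitions of $S\subseteq[m]$ into $k$ possibly empty parts. For an additive valuation $v$, let
\[
\mu_v^k(S):=\max_{(Q_1,\ldots,Q_k)\in\Pi_k(S)}\ \min_{j\in[k]} v(Q_j),
\]
and put $\mu_i^k:=\mu_{v_i}^k$. We have $\mu_v^k(S)\le v(S)/k$, and raising the values of goods cannot decrease $\mu_v^k(S)$.

\begin{definition}[Approximate Groupwise Maximin Share Allocation~\cite{BBKN}]
For an allocation $(A_1,\ldots,A_n)$ and an agent $i$, let
\[
\GMMS_i:=\max_{J\subseteq[n],\ i\in J}\ \mu_i^{|J|}\Big(\bigcup_{j\in J}A_j\Big).
\]
The allocation is $\alpha$-$\GMMS$ if $v_i(A_i)\ge\alpha\,\GMMS_i$ for every agent $i$.
\end{definition}

\begin{definition}[Envy-free up to one good~\cite{Budish}]
An allocation is $\EFone$ if, for every agent $i$, every nonempty bundle $A_j$ contains a good $g$ with $v_i(A_j\setminus\{g\})\le v_i(A_i)$.
\end{definition}

We use two standard tools and include their short proofs. The first removes an agent together with one or two goods; see~\cite{BL,ABM}.

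\begin{lemma}\label{lem:reduce}
Let $v$ be a nonnegative additive valuation, $k\ge2$, and $T\subseteq S$. Then $\mu_v^{k-1}(S\setminus T)\ge\mu_v^k(S)$ in each of the following cases.
\begin{itemize}
\item[(i)] $|T|\le1$.
\item[(ii)] $T$ consists of two goods, each of value $a$, and $S$ has at least $k+1$ goods of value at least $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a partition that attains $\mu_v^k(S)$. In case (i), some part $Q$ contains $T$. In case (ii), some part $Q$ contains two goods of value at least $a$, so $Q\setminus T$ contains at least $|T\setminus Q|$ such goods. Exchange each good of $T\setminus Q$ with a different one of them. Afterwards $T\subseteq Q$, and no part other than $Q$ has lost value. In both cases, delete $Q$ and add the goods of $Q\setminus T$ to any other part. This gives a $(k-1)$-partition of $S\setminus T$ whose parts are each worth at least $\mu_v^k(S)$.
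\end{proof}

Given an allocation, call a group $J\ni i$ \emph{reduced for $i$} if $|A_j|\ge2$ for all $j\in J\setminus\{i\}$. By Lemma~\ref{lem:reduce}(i), the maximum that defines $\GMMS_i$ is attained at such a group.

The second tool is envy-cycle elimination, which we state with a \emph{floor} $\ell_i\ge0$ for each agent $i$. The \emph{$\ell$-envy graph} of a partial allocation has an edge $i\to j$ iff
\[
v_i(A_j)>\max\{v_i(A_i),\ell_i\}.
\]
When all floors are zero, this is the usual \emph{envy graph}. A \emph{source} is a vertex with no incoming edge.

\begin{lemma}[cf.~\cite{LMMS}]\label{lem:cycles}
Given a partial allocation $(A_1,\ldots,A_n)$, floors $\ell$, and a set $N\subseteq[n]$, one can permute the bundles of the agents in $N$, in polynomial time, so that the $\ell$-envy graph induced on $N$ is acyclic. Moreover, each agent $i$ either keeps her bundle or ends with one of value greater than $\max\{v_i(A_i),\ell_i\}$.
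\end{lemma}
\begin{proof}
While the induced graph has a cycle, give every agent on the cycle the bundle of her successor. The out-degree of an agent is the number of bundles held in $N$ that she values above both her own bundle and her floor. A rotation does not change the collection of bundles. It therefore lowers the out-degree of each agent on the cycle and preserves the other out-degrees, so there are at most $n^2$ rotations. The last claim follows from the definition of an edge.
\end{proof}

\section{Leveled Partial Allocations}
The golden ratio enters the algorithm of~\cite{AKMS} through a threshold $\theta\ge3/2$. Agents who pick a second good obtain the factor $1/\theta$. Each remaining agent values her own good at least $\theta$ times as much as any unallocated good, and obtains the factor $\theta/(\theta+1)$. The two factors meet at $\theta=\phi$. At $\theta=3/2$ the second factor is only $3/5$, because an agent may see many unallocated goods that are each worth $2/3$ of her bundle.

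Such an agent would gain by trading her good for two unallocated ones. However, the new pair may be too valuable to other agents, and so may the good that she releases. The next definition lists what we need to hold once all trading is over. It measures values against a number $r_i$ for each agent, which need not equal the value of her bundle.

\begin{definition}[Leveled Partial Allocation]\label{def:leveled}
Let $\X=(X_1,\ldots,X_n)$ be a partial allocation with pool $P$. Let $r_1,\ldots,r_n\ge0$ be numbers, called \emph{levels}, and let $O\subseteq[n]$. Agents in $O$ are \emph{open}, and the others are \emph{closed}. The triple $(\X,r,O)$ is a \emph{leveled partial allocation} if the following hold for every agent $i$.
\begin{itemize}
\item[\textup{(L1)}] If $i$ is open, then $|X_i|=1$ and $v_i(X_i)\ge r_i$. If $i$ is closed, then $|X_i|\le2$ and $v_i(X_i)\ge\frac32r_i$.
\item[\textup{(L2)}] $v_i(X_j)\le\frac32r_i$ for every open agent $j$.
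\item[\textup{(L3)}] $v_i(g)\le r_i$ for every good $g$ that lies in $P$ or in a bundle of size two.
\item[\textup{(L4)}] $v_i(g)+v_i(g')\le\frac32r_i$ for all distinct $g,g'\in P$.
\end{itemize}
\end{definition}

The open agents are those who will pick a second good. A closed agent does not pick, but by (L1) and (L4) at most one good in the pool is worth more than half of her bundle. We will see that a single such good does no harm, since the maximin share of a group is at most the average value of its bundles.

\section{An Improved Approximation Algorithm for $\mathbf{GMMS}$}
This section proves our main result, with $\alpha_n$ as defined in~\eqref{eq:alpha}.

\begin{theorem}\label{thm:main}
For $n\ge3$ agents with nonnegative additive valuations, an $\alpha_n$-$\GMMS$ allocation always exists and can be computed in strongly polynomial time. In particular, this allocation is $2/3$-$\GMMS$.
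\end{theorem}

\noindent\textit{Proof Outline.}
We first construct a leveled partial allocation (Section~\ref{sec:existence}) and extend it to all the goods (Section~\ref{sec:completion}). We then bound $\GMMS_i$ separately for closed and for open agents (Section~\ref{sec:analysis}).

\subsection{Existence of Leveled Partial Allocations}\label{sec:existence}

\begin{lemma}\label{lem:levels}
Algorithm~\ref{alg:levels} stops after $O(nm^2)$ iterations and returns a leveled partial allocation.
\end{lemma}

In each iteration, one agent returns her bundle to the pool and takes one or two other goods. The value of her bundle may fall, but her level always rises. Since the upper bounds in Definition~\ref{def:leveled} are stated in terms of levels, a bundle that satisfies them when it is formed continues to satisfy them.

\begin{algorithm}[ht]
\caption{Finding a Leveled Partial Allocation}\label{alg:levels}
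\textbf{Input:} Additive valuations $v_1,\ldots,v_n$ over $[m]$.\\
\textbf{Output:} A leveled partial allocation.
\begin{algorithmic}[1]
\STATE Set $O\leftarrow\emptyset$, and set $X_i\leftarrow\emptyset$ and $r_i\leftarrow0$ for all $i$. Throughout, $P$ denotes $[m]\setminus\bigcup_j X_j$.
\LOOP
\IF{$v_i(g)>\frac32r_i$ for some agent $i$ and some $g\in P$}
\STATE \textit{Rule 1:} $X_i\leftarrow\{g\}$, \ $r_i\leftarrow\frac23v_i(g)$, \ $O\leftarrow O\setminus\{i\}$.
\ELSIF{$v_i(g)>r_i$ for some agent $i$ and some $g\in P$}
\STATE \textit{Rule 2:} $X_i\leftarrow\{g\}$, \ $r_i\leftarrow v_i(g)$, \ $O\leftarrow O\cup\{i\}$.
\ELSIF{$v_i(\{g,g'\})>\frac32r_i$ for some agent $i$ and some distinct $g,g'\in P$}
\STATE \textit{Rule 3:} $X_i\leftarrow\{g,g'\}$, \ $r_i\leftarrow\frac23v_i(\{g,g'\})$, \ $O\leftarrow O\setminus\{i\}$.
\ELSE
\STATE Return $(\X,r,O)$.
\ENDIF
\ENDLOOP
\end{algorithmic}
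\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Each rule strictly increases one level and leaves the others unchanged. A positive level of agent $i$ equals $\frac23v_i(g)$, $v_i(g)$, or $\frac23v_i(\{g,g'\})$ for some goods $g,g'$. Hence, the rules are applied at most $n\big(2m+\binom m2\big)$ times in total.

We now check the four conditions for the output. Condition (L1) holds initially, and each rule establishes it, with equality in the value bound, for the only agent it affects.

For (L2), let $j$ be open at termination. The last rule applied to $j$ was Rule 2. Just before that application, her good was in the pool and Rule 1 did not apply. So every agent $i$ valued this good at no more than $3/2$ times her level at that time. Levels never decrease, and (L2) follows.

Similarly, a bundle of size two was formed by Rule 3, from goods in the pool, at a time when Rule 2 did not apply. Every agent $i$ then valued each of the two goods at no more than her level, and this remains true. Finally, neither Rule 2 nor Rule 3 applies at termination. This gives (L3) for the goods in the pool, as well as (L4).
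\end{proof}

\subsection{Completing a Leveled Partial Allocation}\label{sec:completion}
From now on, $(\X,r,O)$ is a fixed leveled partial allocation and $P$ is its pool. Algorithm~\ref{alg:complete} distributes $P$ in two steps. First, the open agents draft one good each. The remaining goods are then assigned by envy-cycle elimination, during which an open agent ignores any bundle that is worth at most $z$ times her first good. The parameter $z\in[1,2]$ will be chosen later.

\begin{algorithm}[ht]
\caption{Completing the Allocation}\label{alg:complete}
\textbf{Input:} A leveled partial allocation $(\X,r,O)$ with pool $P$, and a parameter $z\in[1,2]$.\\
\textbf{Output:} An allocation $\A$.
\begin{algorithmic}[1]
\STATE Set $\A\leftarrow\X$ and $R\leftarrow P$.
\STATE Make the envy graph induced on $O$ acyclic (Lemma~\ref{lem:cycles} with $N=O$ and zero floors).\label{line:permute}
\STATE For $i\in O$, let $f_i$ be the good now held by $i$, and set $\ell_i\leftarrow z\,v_i(f_i)$. For $i\notin O$, set $\ell_i\leftarrow0$.
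\STATE Order $O$ so that $i$ precedes $j$ whenever $v_i(f_j)>v_i(f_i)$.\label{line:order}
\FOR{each $i\in O$, in this order}
\STATE If $R\neq\emptyset$, choose $d_i\in R$ that maximizes $v_i(d_i)$, and move it from $R$ to $A_i$.
\ENDFOR
\WHILE{$R\neq\emptyset$}
\STATE Make the $\ell$-envy graph acyclic (Lemma~\ref{lem:cycles} with $N=[n]$).
\STATE Move any good from $R$ to the bundle of a source of this graph.
\ENDWHILE
\STATE Return $\A$.
\end{algorithmic}
\end{algorithm}

The order in line~\ref{line:order} and the source in the while loop exist because the respective graphs are acyclic. Let $\A=(A_1,\ldots,A_n)$ be the output, and write $u_i:=v_i(A_i)$. For an open agent $i$, write $a_i:=v_i(f_i)$ and $b_i:=v_i(d_i)$, with $b_i:=0$ if $R$ was empty at her turn.

\begin{lemma}\label{lem:structure}
The output of Algorithm~\ref{alg:complete} has the following properties.
\begin{itemize}
\item[(i)] If $i$ is closed, then $u_i\ge\frac32r_i$. If $i$ is open, then $u_i\ge a_i+b_i$ and $a_i\ge r_i\ge b_i$.
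\item[(ii)] If $i$ is open and $u_i<za_i$, then $f_i\in A_i$.
\item[(iii)] Every bundle $A_j$ with at least two goods is one of the following:
\begin{itemize}
\item an \emph{initial pair}, that is, a bundle of $\X$ of size two;
\item a \emph{drafted pair}, that is, $\{f_h,d_h\}$ for some $h\in O$;
\item a \emph{filled bundle}, that is, a bundle with a good $g$, assigned in the while loop, such that $v_i(A_j\setminus\{g\})\le\max\{u_i,\ell_i\}$ for every agent $i$.
\end{itemize}
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycles}, no agent's value for her own bundle ever decreases during Algorithm~\ref{alg:complete}. Together with (L1), this gives all of (i) except $r_i\ge b_i$, which follows from (L3).

If an open agent $i$ changes bundles in the while loop, then her value exceeds $\ell_i=za_i$ from that point on. Otherwise she keeps $f_i$. This proves (ii).

For (iii), note that the while loop only permutes bundles and adds goods to them. A bundle of at least two goods that receives nothing in this loop is an initial pair or a drafted pair. For any other bundle $A_j$, let $g$ be the last good that it receives. Just before $g$ is added, $A_j\setminus\{g\}$ is held by a source. So every agent $i$, including the holder, values this set at no more than the larger of $\ell_i$ and the value of her current bundle. The latter is at most $u_i$.
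\end{proof}

Line~\ref{line:permute} only permutes the goods of the open agents. Hence, (L2) gives
\begin{equation}\label{eq:first}
v_i(f_h)\le\tfrac32r_i\qquad\text{for all } i\in[n]\text{ and } h\in O.
\end{equation}

\subsection{The Completed Allocation is Approximately $\mathbf{GMMS}$}\label{sec:analysis}
We begin with the closed agents. This is where (L4) is used.

\begin{lemma}\label{lem:closed}
Every closed agent $i$ satisfies $\GMMS_i\le\max\left\{\frac43,\ \frac32-\frac1{2n}\right\}u_i$.
\end{lemma}
\begin{proof}
Write $u:=u_i$, so that $r_i\le\frac23u$. Let $J$ be a group that is reduced for $i$, and put $k:=|J|$ and $S:=\bigcup_{j\in J}A_j$.

By (L3), an initial pair is worth at most $2r_i\le\frac43u$ to $i$. Let $C$ be the set of agents $j\in J\setminus\{i\}$ whose bundle is not an initial pair. For each $j\in C$ there is a good $g_j\in A_j\cap P$ with
\[
v_i(A_j)\le u+v_i(g_j).
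\]
For a drafted pair this follows from~\eqref{eq:first}. For a filled bundle it follows from Lemma~\ref{lem:structure}(iii), since $\ell_i=0$.

Suppose that $|C|\le1$. By (L3), a bundle held in $C$ is worth at most $u+r_i\le\frac43u+\frac13u$. Therefore,
\[
v_i(S)\le u+(k-1)\cdot\tfrac43u+\tfrac13u=\tfrac43ku .
\]
Now suppose that $|C|\ge2$. The goods $g_j$ are distinct, and by (L4) any two of them are together worth at most $\frac32r_i\le u$. Averaging over all pairs gives $\sum_{j\in C}v_i(g_j)\le|C|\,u/2$. Therefore,
\[
v_i(S)\le u+(k-1)\cdot\tfrac32u=k\left(\tfrac32-\tfrac1{2k}\right)u .
\]
The lemma follows from $\mu_i^k(S)\le v_i(S)/k$ and $k\le n$.
\end{proof}

An open agent may see many pairs that are worth twice her own bundle, so averaging alone is not enough for her. As in~\cite{AKMS}, we delete such pairs until they can be averaged against other bundles. By (L3), the initial pairs can be included in this deletion. Define
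\[
\beta_n(z):=\max\left\{1+\frac{(n-1)z}{2n},\ \ 1-\frac1n+\frac{n+2}{2nz}\right\}.
\]
Since $z\ge1$, the first term shows that
\begin{equation}\label{eq:beta}
\beta_n(z)\ge\frac32-\frac1{2n}.
\end{equation}

\begin{lemma}\label{lem:open}
Every open agent $i$ satisfies $\GMMS_i\le\beta_n(z)\,u_i$.
\end{lemma}
\begin{proof}
Write $u,a,b$ for $u_i,a_i,b_i$. By Lemma~\ref{lem:structure}(i),
\begin{equation}\label{eq:abu}
r_i\le a,\qquad a+b\le u,\qquad b\le u/2 .
\end{equation}
Let $J$ be a group that is reduced for $i$. We assign one of three types to each bundle $A_j$ with $j\in J\setminus\{i\}$. All values below are those of agent $i$.
\begin{itemize}
\item \emph{Type I} consists of the initial pairs, and of the drafted pairs $\{f_h,d_h\}$ such that $h=i$ or $h$ precedes $i$. Each good in such a pair is worth at most $a$. For $f_h$, this holds because otherwise $i$ would precede $h$. For the other goods, it follows from (L3) and $r_i\le a$.
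\item \emph{Type II} consists of the drafted pairs $\{f_h,d_h\}$ such that $i$ precedes $h$. Here $v_i(f_h)\le\frac32a$ by~\eqref{eq:first}. Also $v_i(d_h)\le b$, because $d_h$ was available at $i$'s turn.
\item \emph{Type III} consists of the filled bundles. Every good assigned in the while loop was available at $i$'s turn, so such a bundle is worth at most $\max\{u,za\}+b$.
\end{itemize}

Define an additive valuation $w$ by raising some values of $v_i$. Both goods of each Type I bundle get value $a$. In each Type II bundle, $f_h$ gets value $\frac32a$ and $d_h$ gets value $b$. All other values are unchanged; in particular, $w(A_i)=u$. Since $w\ge v_i$, it suffices to bound $\mu_w^k(S)$, where $k:=|J|$ and $S:=\bigcup_{j\in J}A_j$.

Let $p$, $q$, and $t$ be the numbers of bundles of Types I, II, and III, so that $k=1+p+q+t$. Put $e:=1$ if $u<za$, and $e:=0$ otherwise. When $e=1$, we have $f_i\in A_i$ by Lemma~\ref{lem:structure}(ii). Thus $S$ contains at least $2p+q+e$ goods of $w$-value at least $a$. If $p\ge t+2-e$, then $p\geq 1$ and $2p+q+e\ge k+1$. In that case, by Lemma~\ref{lem:reduce}(ii), deleting a Type I bundle from $S$ and its holder from $J$ does not decrease the maximin share under $w$. Repeating this step with $w$ fixed, we may assume that
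\[
p\le t+1-e .
\]
It remains to show that $w(S)/k\le\beta_n(z)\,u$. We use~\eqref{eq:abu} throughout the following two cases.

\medskip\noindent\textit{Case 1: $u<za$.}
Here $p\le t$, so we can match each Type I bundle with a different Type III bundle. Two matched bundles are together worth at most $2a+za+b\le(2+z)u$. An unmatched Type III bundle is worth at most $za+b\le zu$, and a Type II bundle is worth $\frac32a+b\le\frac32u$. Since $1\le z\le2$, both $z$ and $\frac32$ are at most $1+\frac z2$. Hence,
\[
\frac{w(S)}k\le\frac{u+(k-1)\left(1+\frac z2\right)u}{k}=\left(1+\frac{(k-1)z}{2k}\right)u\le\left(1+\frac{(n-1)z}{2n}\right)u .
\]

\medskip\noindent\textit{Case 2: $u\ge za$.}
Here $p\le t+1$. A Type III bundle is worth at most $u+b\le\frac32u$. A Type I bundle and a Type III bundle are together worth at most $2a+u+b\le2\left(u+\frac a2\right)$. A Type II bundle is worth $\frac32a+b\le u+\frac a2$.

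If $p\le t$, we match the bundles as in Case 1. Since $u+\frac a2\le\frac32u$, we obtain $w(S)\le u+(k-1)\cdot\frac32u$. So $w(S)/k\le\left(\frac32-\frac1{2n}\right)u$, which suffices by~\eqref{eq:beta}.

If $p=t+1$, we match every Type III bundle with a different Type I bundle, and exactly one Type I bundle is left over. Then
\[
w(S)\le u+2a+(k-2)\left(u+\frac a2\right)=k\left(u+\frac a2\right)-(u-a).
\]
Using $u-a\ge0$ and $k\le n$, and then $a\le u/z$, we conclude that
\[
\frac{w(S)}k\le u+\frac a2-\frac{u-a}n=\left(1-\frac1n\right)u+\frac{n+2}{2n}\,a\le\left(1-\frac1n+\frac{n+2}{2nz}\right)u .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D:=\sqrt{n^2+n-1}$. We have $n<D<n+\frac12$, which gives the inequalities in~\eqref{eq:alpha}. Run Algorithm~\ref{alg:levels}, and then run Algorithm~\ref{alg:complete} with
\[
z=z_n:=\frac{D-1}{n-1}\in\left(1,\tfrac54\right).
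\]
Since $D^2-1=(n+2)(n-1)$, we have $(n+2)/z_n=D+1$. So both terms in $\beta_n(z_n)$ equal
\[
1+\frac{D-1}{2n}=\frac1{\alpha_n}.
\]
By Lemma~\ref{lem:open}, every open agent has $u_i\ge\alpha_n\GMMS_i$. For $n\ge3$, inequality~\eqref{eq:beta} gives $\frac43\le\frac32-\frac1{2n}\le1/\alpha_n$. Lemma~\ref{lem:closed} therefore gives the same guarantee for every closed agent.

It remains to bound the running time. An iteration of Algorithm~\ref{alg:levels} only needs each agent's two most valuable goods in the pool, and so takes $O(nm)$ operations. By Lemma~\ref{lem:levels}, there are $O(nm^2)$ iterations. Algorithm~\ref{alg:complete} invokes Lemma~\ref{lem:cycles} at most $m+1$ times, with at most $n^2$ rotations each time. The number $z_n$ is used only in comparisons $x>z_na$ with $x,a\ge0$. Such a comparison is equivalent to
\[
\big((n-1)x+a\big)^2>(n^2+n-1)\,a^2 ,
\]
so no square root needs to be computed. The number of arithmetic operations and comparisons is thus polynomial in $n$ and $m$, and for rational inputs all intermediate numbers have polynomial size.
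\end{proof}

Appendix~\ref{sec:tight} shows that, for odd $n$, the factor $\alpha_n$ cannot be improved for this algorithm.

\section{Approximate $\mathbf{GMMS}$ Together with $\mathbf{EF1}$}
With $z>1$, the floors may leave an open agent slightly short of $\EFone$. Setting $z=1$ removes this loss and still gives the factor $2/3$.

\begin{theorem}\label{thm:ef1}
For any number of agents with nonnegative additive valuations, an allocation that is both $2/3$-$\GMMS$ and $\EFone$ can be computed in strongly polynomial time.
\end{theorem}
\begin{proof}
Run Algorithm~\ref{alg:levels}, and then Algorithm~\ref{alg:complete} with $z=1$. The running time is bounded as before. We have $\beta_n(1)=\frac32$ for every $n$, so Lemmas~\ref{lem:closed} and~\ref{lem:open} show that the output is $2/3$-$\GMMS$.

To verify $\EFone$, fix an agent $i$. By Lemma~\ref{lem:structure}(i) and the choice $z=1$, both $r_i$ and $\ell_i$ are at most $u_i$. The condition is trivial for bundles with at most one good. From an initial pair remove either good, and from a drafted pair $\{f_h,d_h\}$ remove $f_h$. In both cases, (L3) shows that the remaining good is worth at most $r_i\le u_i$ to $i$. From a filled bundle remove the good given by Lemma~\ref{lem:structure}(iii). What remains is worth at most $\max\{u_i,\ell_i\}=u_i$.
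\end{proof}

\section{Conclusion and Future Work}
We have raised the guarantee for groupwise maximin fairness under additive valuations from $\phi-1$ to $2/3$, with a further gain of order $1/n$ for $n$ agents. The improvement comes from an exchange procedure in which an agent's value may fall while her level only rises.

We do not know whether a constant larger than $2/3$ can be guaranteed for all $n$, and the known impossibility bounds are far above this value. The example in Appendix~\ref{sec:tight} shows one obstacle. An agent's groupwise share can approach $3/2$ times her value because of small goods in bundles that she barely envies, or does not envy at all. A better algorithm may have to give her some of these goods. It would also be interesting to achieve $\alpha_n$-$\GMMS$ together with exact $\EFone$, or $2/3$-$\GMMS$ together with $2/3$-$\EFX$.

\appendix
\section*{Appendix}
\section{Tight Example for Algorithms~\ref{alg:levels} and~\ref{alg:complete}}\label{sec:tight}
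Let $n=2p+1\ge3$ and $z\in[1,2]$, and let $K\ge4$ be a multiple of $n$. There are $n$ \emph{large} goods and $pK+1$ \emph{small} goods, with the following values.
\begin{itemize}
\item Agents $1,\ldots,p+1$ value each large good at $1$.
\item Agent $1$ values each small good at $z/K$, which is at most $1/2$.
\item All other values are zero.
\end{itemize}

We describe one valid execution of Algorithm~\ref{alg:levels}. Agents $1,\ldots,p+1$ each take a large good by Rule 1 and reach level $2/3$. Each of them then exchanges it for another large good by Rule 2, and becomes open at level $1$. The pool now contains $p$ large goods. Next, agents $3,\ldots,p+1$ each take two large goods by Rule 3. Each of these $p-1$ steps lowers the number of large goods in the pool by one. One large good remains, no rule applies, and $O=\{1,2\}$.

In Algorithm~\ref{alg:complete}, neither open agent envies the other, so agent $2$ may draft first. She takes the last large good, and agent $1$ takes a small good. From then on, only agent $1$ has outgoing edges in the $\ell$-envy graph, so no cycle arises. The while loop may give $K$ small goods to each of the $p$ agents $p+2,\ldots,n$. These agents remain sources, since their bundles are worth at most $z=\ell_1$ to agent $1$.

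Agent $1$ ends with value $1+z/K$. On the other hand, the goods can be split into $n$ parts, each with one large good and at least $pK/n$ small goods. Hence,
\[
\GMMS_1\ge1+\frac{pz}{n}=1+\frac{(n-1)z}{2n}.
\]
For $z=z_n$, the right-hand side equals $1/\alpha_n$. So the approximation factor of this execution tends to $\alpha_n$ as $K\to\infty$. The same example shows that no choice of $z\in[1,2]$ gives the algorithm a constant factor larger than $2/3$ for all $n$.

\end{document}
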